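\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp oracle inequality for the conditional intensity]
{A sharp and design-free oracle inequality for the conditional
intensity of marker-dependent counting processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the bounded intensity of a counting process with
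covariates, using an arbitrary countable collection of
finite-dimensional linear models. We prove an oracle inequality with
leading constant one and exponential deviations. Its remainder is of
order (dimension $+$ weight)$/n$, with no logarithmic factor, and a
lower bound shows that this order is optimal. The covariates may
depend on time. Nothing is assumed about their law, nor about the
shape or the dimension of the models. A second estimator dispenses
with a known bound on the intensity. This improves the oracle
inequality of Comte, Ga\"iffas and Guilloux. The main tool is a local
version of Sauer's lemma for linear spaces.
\end{abstract}
\maketitle

\noindent{\it AMS subject classification.} 62N02, 62G05.

\section{Introduction}\label{sec:intro}

Counting processes are the standard description of event history
data, see \cite{ABGK}. In such data the statistician does not choose
where information is collected: the set of individuals at risk
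shrinks with time, and some covariate values are rarely seen. We show
that adaptive estimation of the intensity needs no assumption on this
design.

Let $(\mathcal F_t)$ be a filtration satisfying the usual conditions
and let $\U$ be a measurable space. We consider a counting process
$N$ on $[0,\tau]$ with compensator
\begin{equation}\label{aalen}
\Lambda(t)=\int_0^t\alpha(U(s))Y(s)\,ds,
\end{equation}
where $U$ is a predictable $\U$-valued process, $Y\ge0$ is
predictable, and $\alpha:\U\to\R_+$ is an unknown measurable
function. We observe $n$ independent copies $(U^i,Y^i,N^i)$ of
$(U,Y,N)$. The marker-dependent Aalen model of Comte, Ga\"iffas and
Guilloux \cite{CGG} is the case $U(s)=(X,s)$ with an
$\mathcal F_0$-measurable covariate $X$.

\begin{Example}[Censored lifetimes]
Suppose that a lifetime and a censoring time are independent given
$X$. Let $N$ count the observed death and let $Y$ be the at-risk
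indicator. Then $\alpha$ is the conditional hazard rate. Without
covariates, Brunel and Comte \cite{BC} extended least-squares hazard
estimation to non compact supports. Guilloux, Lemler and Taupin
\cite{GLT} used model selection for the baseline hazard of a Cox
model.
\end{Example}

\begin{Example}[Poisson processes with covariates]\label{ex:poisson}
Here $Y\equiv1$ and, given $X$, the process $N$ is Poisson with
intensity $\alpha(X,\cdot)$. Sart \cite{Sart} proved a very general
model selection theorem for such processes, for a Hellinger-type loss
and up to a multiplicative constant. See \cite{YT} for recent results
on neural networks.
\end{Example}

\begin{Example}[Transitions and recurrent events]
The process $N$ may count the transitions between two states of a
Markov process, or the relapses of a patient. The marker $U(s)$ may
then contain the number of earlier events, or the time since the last
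one. For general counting processes without covariates, model
selection is studied in \cite{RB} and \cite{BB}.
\end{Example}

The result closest to ours is Theorem~1 of \cite{CGG} (we use the
numbering of the arXiv version). It concerns a rectangle $A$ on which
the mean exposure measure $\mu$, defined in Section~\ref{procedure},
has a density between two positive constants $\kappa_0$ and
$\kappa_1$. It states that a penalized least-squares estimator
$\hat\alpha$ satisfies, in the Lebesgue norm of $A$,
\begin{equation}\label{cgg}
\E\|\hat\alpha-\alpha\|_A^2\le C(\kappa_0,\kappa_1)\inf_m
\Big\{\inf_{g\in S_m}\|g-\alpha\|_A^2
+(1+\|\alpha\|_{\infty})\frac{D_m}n\Big\}+\frac{C'}n .
\end{equation}
The models $S_m$, of dimension $D_m$, must be tensor products of
nested spaces on which the $L^2$ norm controls the sup norm. They
must satisfy $D_m\le\sqrt{n/\log n}$, or $D_m\le n/\log n$ for
localized bases. The procedure also needs an estimator of $\kappa_0$,
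and $\|\alpha\|_\infty$ or an estimator of it.

Ga\"iffas and Guilloux \cite{GG09} later worked in $L^2(\mu)$. They
studied empirical risk minimization over uniformly bounded classes
under entropy conditions, and obtained adaptive rates by aggregation
with exponential weights. Oracle inequalities for the Lasso are
proved in \cite{GG12} and \cite{Lem}. These concern empirical losses,
and the fast rates require restricted eigenvalue conditions.

Our aim is the following statement. Take any countable collection of
linear spaces $S_m$, with weights such that
$\sum_me^{-\Delta_m}\le1$, and let $B\ge\max(1,\|\alpha\|_\infty)$.
Then one estimator satisfies, for every $x>0$, with probability at
least $1-e^{-x}$,
\begin{equation}\label{goal}
\|\hat\alpha-\alpha\|_\mu^2\le\inf_m\Big\{\inf_{g\in S_m}
\|g-\alpha\|_\mu^2+CB^2\,\frac{D_m+\Delta_m+x}{n}\Big\},
\end{equation}
where $C$ is numerical. Compared with \eqref{cgg}, the leading
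constant is one, the bound holds in deviation, and all the conditions
above on $\mu$ and on the models are removed.

As far as we know, \eqref{goal} is new even for one model in the
simpler setting of bounded regression. There, with no assumption on
the design, the order $D/n$ is known in expectation \cite{FW,MVZ},
while the deviation bound of Mourtada, Va\v skevi\v cius and
Zhivotovskiy \cite{MVZ} is of order $(D\log(n/D)+x)/n$. For
regression with a fixed design, see \cite{Bel}.

Section~\ref{procedure} defines the estimators. Section~\ref{results}
contains the oracle inequalities, the rates and the lower bound, and
Section~\ref{illus} gives two applications. The main results are
proved in Section~\ref{proofs} from a maximal inequality established
in Section~\ref{sec:deviation}. Auxiliary lemmas are proved in
Section~\ref{auxiliary}.

\section{Description of the procedure}\label{procedure}

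\subsection{Assumptions and notations}

For a bounded measurable $h:\U\to\R$, put
\[
L_i[h]=\int_0^\tau h(U^i(s))Y^i(s)\,ds,\qquad
N_i[h]=\int_0^\tau h(U^i(s))\,dN^i(s).
\]
Square brackets always denote integration against a measure on $\U$.
We drop the index $i$ for a generic copy. The mean exposure measure
is defined by $\mu[h]=\E L[h]$, and \eqref{aalen} gives
$\E N[h]=\mu[\alpha h]$. We write
\[
\|h\|_\mu^2=\mu[h^2],\qquad\|h\|_n^2=\frac1n\sum_{i=1}^nL_i[h^2],
\qquad d_\mu(\alpha,S)=\inf_{g\in S}\|g-\alpha\|_\mu .
\]
The following two assumptions are in force throughout.
\begin{itemize}
\item $(\mathcal H1)$ $\int_0^\tau Y(s)\,ds\le1$.
\item $(\mathcal H2)$ $B_\alpha:=\max(1,\|\alpha\|_\infty)<\infty$.
\end{itemize}
Both hold in \cite{CGG}, where $Y\le1$ and $\tau=1$. By
$(\mathcal H1)$, the measures $L_i$ and $\mu$ have mass at most one.
To estimate $\alpha$ on a subset $A$ only, replace $Y$, $dN$ and
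$\alpha$ by $\one_A(U)Y$, $\one_A(U)dN$ and $\alpha\one_A$.

\subsection{Assumptions on the models and examples}\label{models}

Let $(S_m)_{m\in\M}$ be a countable collection of linear spaces of
measurable real functions on $\U$, of dimensions $1\le D_m<\infty$.
The functions need not be bounded or square integrable. We only
choose weights such that
\begin{equation}\label{kraft}
\sum_{m\in\M}e^{-\Delta_m}\le1 .
\end{equation}
\begin{itemize}
\item $[N]$ In the collections of \cite{CGG}, a model is determined
by a pair $(j,k)$ of dimensions, and $D_m=jk$. Since
$\sum_{j,k\ge1}e^{-jk}<1$, we can take $\Delta_m=D_m$.
\item $[P]$ Let $\U=[0,1]^q$. For
$m=(r,j_1,\dots,j_q)\in\{0,1,\dots\}^{q+1}$, let $S_m$ consist of the
piecewise polynomials of degree at most $r$ in each variable on the
regular $2^{j_1}\times\dots\times2^{j_q}$ grid. We take
$\Delta_m=r+1+\sum_i(j_i+1)$, which is at most $(q+1)D_m$.
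\item $[S]$ Let $\psi_1,\dots,\psi_p$ be nonzero functions. For
$m\subset\{1,\dots,p\}$ of cardinality $s\ge1$, let
$S_m=\mathrm{span}(\psi_j,\,j\in m)$ and $\Delta_m=s+\log\binom ps$.
\end{itemize}

\subsection{Definition of the contrast}

Fix $B\ge1$. We estimate $a=\alpha/B$, which has values in $[0,1]$
when $B\ge B_\alpha$. Let $T_0$ and $T$ be the projections of $\R$
onto $[0,1]$ and $[-1,2]$ respectively. Set
\[
\Phi(y)=y^2-\tfrac12\big(y-T_0(y)\big)^2,\qquad
\gamma_n(f)=\frac1n\sum_{i=1}^n\Big(L_i[\Phi(f)]-\frac2BN_i[f]\Big).
\]
For $f$ with values in $[0,1]$, this is the least-squares contrast of
\cite{CGG}, rescaled. In general
$\E\gamma_n(f)=\mathcal R(f)-\|a\|_\mu^2$, where
\begin{equation}\label{risk}
\mathcal R(f)=\|f-a\|_\mu^2-\tfrac12\|f-T_0(f)\|_\mu^2 .
\end{equation}
Since $\Phi'(y)=y+T_0(y)$, the function $\Phi(y)-y^2/2$ is convex,
and $|\Phi'|\le3$ on $[-1,2]$.

We shall use the truncated functions $T(g)$, $g\in S_m$. Near a
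function that stays away from the levels $-1$ and $2$, the truncated
model turns out to be no more complex than a linear space. Where a
function comes close to these levels, the negative term in
\eqref{risk} pays for the additional complexity. This is the reason
for having two truncations.

\subsection{Definition of the estimators}

Fix a basis of each $S_m$, and let $S_m^{\mathbb Q}$ be the set of
its rational linear combinations. For a constant $K>0$, put
\[
\pen(m)=K\,\frac{D_m+\Delta_m}n .
\]
For an index $j=(m,g)$ with $g\in S_m^{\mathbb Q}$, let $f_j=T(g)$ and
$\pen_j=\pen(m)$. Let $\mathcal P$ be the countable set of finitely
supported probability vectors $p=(p_j)$ with rational entries. With
$f_p=\sum_jp_jf_j$, define
\begin{equation}\label{crit}
\Crit(p)=\sum_jp_j\big(\gamma_n(f_j)+\pen_j\big)-\tfrac14V_n(p),
\qquad V_n(p)=\sum_jp_j\|f_j-f_p\|_n^2 .
\end{equation}
This is a form of the $Q$-aggregation criterion of
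\cite{Aud,Rig,DRZ,LR}, applied to the whole union of the truncated
models. It is bounded from below. Let $\hat p$ be the first element,
in a fixed enumeration of $\mathcal P$, such that
$\Crit(\hat p)\le\inf_{\mathcal P}\Crit+n^{-2}$. Our first estimator
is
\[
\hat\alpha_B=B\,T_0(f_{\hat p}).
\]

The second estimator does not use $B$. Let $n\ge2$, and split the
sample in two parts, of sizes $n_1=\lfloor n/2\rfloor$ and
$n_2=n-n_1$. For $0\le k\le n$, let $\check\alpha_k$ be the estimator
$\hat\alpha_{2^k}$ computed from the first part. On the second part,
form the criterion \eqref{crit} with $f_k=\check\alpha_k$, with the
ordinary contrast $n_2^{-1}\sum_{i>n_1}(L_i[f^2]-2N_i[f])$, and with
\[
\pen_k=Kw_k/n_2,\qquad w_k=4^k(2k+3).
\]
Let $\tilde p$ be a measurable minimizer over the simplex of
$\R^{n+1}$, and set $\tilde\alpha=\sum_k\tilde p_k\check\alpha_k$.

\section{Main results}\label{results}

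\subsection{Oracle inequalities}

\begin{thm}\label{main}
There is a numerical constant $K_0$ with the following property.
Assume $(\mathcal H1)$, $(\mathcal H2)$ and \eqref{kraft}, and let
$K\ge K_0$ and $B\ge B_\alpha$. For all $n\ge1$ and $x>0$, with
probability at least $1-e^{-x}$,
\[
\|\hat\alpha_B-\alpha\|_\mu^2\le\inf_{m\in\M}
\big\{d_\mu^2(\alpha,S_m)+2B^2\pen(m)\big\}+\frac{KB^2x}n .
\]
Consequently,
$\E\|\hat\alpha_B-\alpha\|_\mu^2\le
\inf_{m}\{d_\mu^2(\alpha,S_m)+3B^2\pen(m)\}$.
\end{thm}

From now on $\tilde\alpha$ is computed with $K=K_0$, so that it
depends on no unknown quantity.

\begin{thm}\label{adapt}
Under $(\mathcal H1)$, $(\mathcal H2)$ and \eqref{kraft}, for all
$n\ge2$,
\[
\E\|\tilde\alpha-\alpha\|_\mu^2\le\inf_{m\in\M}\Big\{
d_\mu^2(\alpha,S_m)
+CB_\alpha^2\,\frac{D_m+\Delta_m+\log B_\alpha}n\Big\},
\]
where $C$ is a numerical constant.
\end{thm}

Suppose, as in \cite{CGG}, that the problem is restricted to a set
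$A$ on which $\mu$ has a density between $\kappa_0$ and $\kappa_1$.
For the collections $[N]$, Theorem~\ref{adapt} gives at once
\[
\E\|\tilde\alpha-\alpha\|_A^2\le\inf_{m}\Big\{
\frac{\kappa_1}{\kappa_0}\inf_{g\in S_m}\|g-\alpha\|_A^2
+\frac{CB_\alpha^2}{\kappa_0}\,\frac{2D_m+\log B_\alpha}n\Big\}.
\]
This is an inequality of the form \eqref{cgg}, with no restriction on
the dimensions, no connection between norms, and no estimation of
$\kappa_0$ or $\|\alpha\|_\infty$.

\begin{remark}
In two respects \cite{CGG} keeps an advantage. First, the variance
term of \eqref{cgg} is linear in $B_\alpha$, whereas ours is
quadratic. Theorem~\ref{lower} shows that the square cannot be
avoided for general models. Second, the estimator of \cite{CGG} is
easy to compute. We claim no efficient algorithm for \eqref{crit},
and the constant $K_0$ given by our proof is very large.
\end{remark}

\subsection{Upper bound for the rate}

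Let $\U=[0,1]^q$ and $\boldsymbol\beta\in(0,\infty)^q$, and define
$\bar\beta$ by $q/\bar\beta=\sum_i1/\beta_i$. Put
$k_i=\lceil\beta_i\rceil-1$. We call $\alpha$
$\boldsymbol\beta$-H\"older if, for each $i$, its $k_i$-th derivative
in the $i$-th variable exists and is $(\beta_i-k_i)$-H\"older in that
variable, uniformly in the other variables. The anisotropic Besov
space $B^{\boldsymbol\beta}_{2,\infty}$ is as in
\cite[Section 3.2]{CGG}.

\begin{cor}\label{rates}
Let $\tilde\alpha$ be built on the collection $[P]$. Assume one of
the following:
\begin{enumerate}
\item $\alpha$ is $\boldsymbol\beta$-H\"older, and $\mu$ is arbitrary;
\item $q=2$, $\alpha\in B^{\boldsymbol\beta}_{2,\infty}([0,1]^2)$, and
$\mu$ has a bounded density.
\end{enumerate}
Then $\E\|\tilde\alpha-\alpha\|_\mu^2
=O\big(n^{-2\bar\beta/(2\bar\beta+q)}\big)$.
\end{cor}

In case (2), this is the rate of the lower bound in
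\cite[Theorem 2]{CGG}. Corollary~1 of \cite{CGG} reaches it for
$1/2<\beta_i<r+1$, where $r$ is a degree fixed in advance, and for a
density bounded from below. Here one estimator covers all
$\beta_i>0$, and the density may vanish.

\subsection{Lower bound}

\begin{thm}\label{lower}
Consider Example~\ref{ex:poisson} with $\tau=1$ and $X$ uniform on
$[0,1]$, and let $B\ge1$. The infima below are over all estimators.
\begin{enumerate}
\item For each integer $1\le D\le n$, some linear space of dimension
$D$ contains a set $\mathcal A$ of $2^D$ intensities bounded by $B$
such that
\[
\inf_{\bar\alpha}\max_{\alpha\in\mathcal A}
\E_\alpha\|\bar\alpha-\alpha\|_\mu^2\ge\frac{B^2D}{16n}.
\]
\item For each $0<x\le n$, some linear space of dimension one
contains a set $\mathcal A$ of two intensities bounded by $B$ such
that
\[
\inf_{\bar\alpha}\max_{\alpha\in\mathcal A}\PP_\alpha\Big(
\|\bar\alpha-\alpha\|_\mu^2\ge\frac{B^2x}{8n}\Big)\ge\frac{e^{-x}}2 .
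\]
\end{enumerate}
\end{thm}

The set in (1) is also covered by $2^D$ models of dimension one, with
weights $\Delta_m=D\log2$. Hence each of the terms $B^2D_m/n$,
$B^2\Delta_m/n$ and $B^2x/n$ in \eqref{goal} is optimal in the worst
case, up to a numerical factor.

\section{Illustration}\label{illus}

\subsection{Sparse intensities}

Write $|\theta|_0$ for the number of nonzero coordinates of
$\theta\in\R^p$. With the collection $[S]$, Theorem~\ref{main} gives,
with probability at least $1-e^{-x}$,
\[
\|\hat\alpha_B-\alpha\|_\mu^2\le\inf_{\theta\ne0}\Big\{
\Big\|\sum_j\theta_j\psi_j-\alpha\Big\|_\mu^2
+CB^2\,\frac{|\theta|_0\log(ep/|\theta|_0)+x}n\Big\}.
\]
This applies to high-dimensional additive hazards. In contrast with
the Lasso bounds of \cite{GG12,Lem}, the loss is the integrated one
and the dictionary is arbitrary. The Lasso, of course, is computable.

\subsection{Bounded regression}

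Let $(X_i,R_i)$ be i.i.d.\ in $\U\times[0,1]$, with regression
function $\alpha$. Put $L_i=\delta_{X_i}$, $N_i=R_i\delta_{X_i}$ and
$B=1$. The proof of Theorem~\ref{main} uses \eqref{aalen} only
through the identity $\E N[h]=\mu[\alpha h]$ and through
Lemma~\ref{points}. That lemma holds here with $\tilde L_i=L_i$, and
with $\tilde N_i$ equal to $\delta_{X_i}$ with probability $R_i$ and
to $0$ otherwise, because both measures have at most one atom. So
Theorem~\ref{main} holds for regression too. For one model of
dimension $D$, the excess risk is at most $C(D+x)/n$ with probability
$1-e^{-x}$, for every design. This removes the factor $\log(n/D)$ of
\cite{MVZ} for bounded responses. We do not treat the heavy-tailed
responses which \cite{MVZ} also allows.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Given a measurable function $g^*$, let $f^*=T(g^*)$ and
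\[
\U_0=\{u\in\U:\ g^*(u)\notin[-1/2,3/2]\}.
\]
For $f,f'$ with values in $[-1,2]$, define
\begin{align}
\chi(f)&=\tfrac12\big(\Phi(f)-\Phi(f^*)\big)+\tfrac18(f-f^*)^2,
\nonumber\\
W_i(f,f')&=L_i\big[\chi(f)+\chi(f')-\tfrac14(f-f')^2\big]
-\tfrac1BN_i[f+f'-2f^*],\label{W}\\
Z(f,f')&=\E W_1(f,f')-\overline W(f,f')
-\tfrac18\|f-f^*\|_\mu^2-\tfrac18\|f'-f^*\|_\mu^2,\label{Z}
\end{align}
where $\overline W=n^{-1}\sum_iW_i$. The probabilistic part of the
proof is the next result, proved in Section~\ref{sec:deviation}.

\begin{prop}\label{maximal}
There is a numerical constant $C_1\ge4$ with the following property.
Let $B\ge B_\alpha$, let $S$ be a linear space of measurable
functions of dimension at most $D$, where $D\ge1$, let $g^*\in S$,
and let $\G\subset S$ be countable. Then
\[
\E\exp\Big(\frac n{C_1}\Big\{\sup_{g,g'\in\G}Z\big(T(g),T(g')\big)
-\frac{\mu(\U_0)}{16}\Big\}\Big)\le e^D .
\]
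\end{prop}

We take $K_0=2C_1$. Fix an index $j^*=(m,g^*)$.

\smallskip\noindent{\it The empirical side.}
For $p\in\mathcal P$ we have
$\sum_{j,k}p_jp_k\|f_j-f_k\|_n^2=2V_n(p)$ and
$\sum_jp_j\|f_j-f^*\|_n^2=V_n(p)+\|f_p-f^*\|_n^2$. Therefore
\[
\sum_{j,k}p_jp_k\overline W(f_j,f_k)=\sum_jp_j\gamma_n(f_j)
-\gamma_n(f^*)+\tfrac14\|f_p-f^*\|_n^2-\tfrac14V_n(p).
\]
Let $p^s=(1-s)p+s\delta_{j^*}$, with $0<s\le1$. Since
$V_n(p^s)=(1-s)V_n(p)+s(1-s)\|f_p-f^*\|_n^2$, we get
\begin{multline}\label{first}
\sum_{j,k}p_jp_k\overline W(f_j,f_k)=\pen_{j^*}-\sum_jp_j\pen_j\\
+\frac{\Crit(p)-\Crit(p^s)}s+\frac s4\|f_p-f^*\|_n^2 .
\end{multline}
For $p=\hat p$ and $s=1/n$, the last two terms add up to at most
$1/n+9/(4n)\le4/n$.

\smallskip\noindent{\it The population side.}
By the convexity of $\Phi(y)-y^2/2$,
\begin{multline}\label{second}
\sum_{j,k}p_jp_k(Z+\overline W)(f_j,f_k)
=\sum_jp_j\mathcal R(f_j)-\mathcal R(f^*)
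-\tfrac12\sum_jp_j\|f_j-f_p\|_\mu^2\\
\ge\mathcal R(f_p)-\mathcal R(f^*).
\end{multline}
For $y\in\R$ and $b\in[0,1]$ we have
$(y-b)^2\ge(T_0(y)-b)^2+(y-T_0(y))^2$. Moreover $|f^*-T_0(f^*)|\ge1/2$
on $\U_0$. Hence \eqref{risk} yields
\begin{equation}\label{third}
\|T_0(f_p)-a\|_\mu^2\le\mathcal R(f_p),\qquad
\mathcal R(f^*)+\tfrac18\mu(\U_0)\le\|f^*-a\|_\mu^2 .
\end{equation}

\smallskip\noindent{\it Conclusion.}
Apply Proposition~\ref{maximal} to each space $S_m+S_{m'}+S_{m''}$.
By Markov's inequality and \eqref{kraft}, with probability at least
$1-e^{-x}$, all the indices $j=(m',g')$ and $k=(m'',g'')$ satisfy
\begin{align*}
Z(f_j,f_k)&\le\frac{\mu(\U_0)}{16}+\frac{C_1}n
(D_m+D_{m'}+D_{m''}+\Delta_{m'}+\Delta_{m''}+x)\\
&\le\frac{\mu(\U_0)}{16}+\frac{C_1(D_m+x)}n+\frac{\pen_j+\pen_k}2 .
\end{align*}
Average with the weights $\hat p_j\hat p_k$ and add \eqref{first}.
The terms $\sum_j\hat p_j\pen_j$ cancel. By \eqref{second} and
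\eqref{third}, on the same event,
\begin{align*}
\|T_0(f_{\hat p})-a\|_\mu^2
&\le\|f^*-a\|_\mu^2+\pen(m)+\frac{C_1(D_m+x)+4}n\\
&\le\|T(g^*)-a\|_\mu^2+2\pen(m)+\frac{Kx}n .
\end{align*}
The right-hand side is deterministic. Taking a minimizing sequence of
indices $j^*$, we may replace it by its infimum, at the same level of
probability. By dominated convergence, the infimum of
$\|T(g)-a\|_\mu$ is the same over $S_m^{\mathbb Q}$ and over $S_m$.
It is at most $d_\mu(\alpha,S_m)/B$, because $|T(g)-a|\le|g-a|$.
Multiplying by $B^2$ gives the first claim. The second follows by
integration in $x$, since $K/n\le\pen(m)$. \qed

\subsection{Proof of Theorem \ref{adapt}}

Let $k^*=\lceil\log_2B_\alpha\rceil$. If $k^*>n$, then $\alpha$ and
$\tilde\alpha$ both have values in $[0,B_\alpha]$. The loss is then
at most $B_\alpha^2\le B_\alpha^2\log_2(B_\alpha)/n$, and we are
done.

Assume that $k^*\le n$, and condition on the first part of the
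sample. Define $W_i$ and $Z$ on the second part by \eqref{W} and
\eqref{Z}, with $f^*=\check\alpha_{k^*}$, with $B=1$ and with $y^2$
in place of $\Phi(y)$. Write
$Z_{kl}=Z(\check\alpha_k,\check\alpha_l)$. The relations
\eqref{first} and \eqref{second} still hold, with
$\mathcal R(f)=\|f-\alpha\|_\mu^2$. As $\tilde p$ is an exact
minimizer, letting $s\to0$ gives
\begin{equation}\label{fourth}
\|\tilde\alpha-\alpha\|_\mu^2\le\|\check\alpha_{k^*}-\alpha\|_\mu^2
+\pen_{k^*}-\sum_k\tilde p_k\pen_k
+\sum_{k,l}\tilde p_k\tilde p_lZ_{kl}.
\end{equation}

Fix $k$ and $l$, and let $j=\max(k,l,k^*)$. After division by $2^j$,
the functions $\check\alpha_k$, $\check\alpha_l$ and
$\check\alpha_{k^*}$ have values in $[0,1]$, where $T(y)=y$ and
$\Phi(y)=y^2$. Apply Proposition~\ref{maximal} to their span, with
$B=2^j$ and $g^*=2^{-j}\check\alpha_{k^*}$, so that $\U_0=\emptyset$.
By homogeneity, it reads
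$\E\exp\big(n_2Z_{kl}/(C_14^j)\big)\le e^3$. Since $y_+\le e^y$,
\[
\E\big(n_2Z_{kl}/C_1-w_j\big)_+\le4^je^{-2j}\le(4/e^2)^{\max(k,l)} .
\]
Let $\Xi$ be the sum of these positive parts over all $(k,l)$. Then
$\E\,\Xi\le\sum_{i\ge0}(2i+1)(4/e^2)^i\le8$, and
$Z_{kl}\le C_1(w_k+w_l+w_{k^*}+\Xi)/n_2$ for all $k,l$. Insert this
in \eqref{fourth} and recall that $K=2C_1$. We obtain
\[
\E\|\tilde\alpha-\alpha\|_\mu^2\le
\E\|\check\alpha_{k^*}-\alpha\|_\mu^2+\frac{C_1(3w_{k^*}+8)}{n_2}.
\]
Now $B_\alpha\le2^{k^*}\le2B_\alpha$, so that
$w_{k^*}\le4B_\alpha^2(2\log_2B_\alpha+5)$ and Theorem~\ref{main}
applies to $\check\alpha_{k^*}$. As $n_1,n_2\ge n/3$ and $D_m\ge1$,
the result follows. \qed

\subsection{Proof of Corollary \ref{rates}}

Fix an integer $r\ge\max_i\beta_i$. We claim that, for
$m=(r,j_1,\dots,j_q)$,
\[
d_\mu(\alpha,S_m)\le c\sum_i2^{-j_i\beta_i},
\]
where $c$ does not depend on the $j_i$.

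In case (1), let $P_i$ be piecewise Lagrange interpolation in the
$i$-th variable, at $r+1$ equally spaced interior nodes of each
interval of length $2^{-j_i}$. Its operator norm for the sup norm
depends on $r$ only, and Taylor's formula gives
$\|\alpha-P_i\alpha\|_\infty=O(2^{-j_i\beta_i})$. The claim follows
from $I-P_1\cdots P_q=\sum_iP_1\cdots P_{i-1}(I-P_i)$.

In case (2), the approximation lemma of \cite{Lac}, recalled in
\cite[Section 5.2]{CGG}, states the same bound for the distance from
$\alpha$ to $S_m$ in the Lebesgue $L^2$ norm. That norm dominates
$\|\cdot\|_\mu$ up to a constant.

Now choose $2^{j_i}$ within a factor $2$ of
$n^{\bar\beta/(\beta_i(2\bar\beta+q))}$. Then
$D_m+\Delta_m=O(n^{q/(2\bar\beta+q)})$, and Theorem~\ref{adapt} gives
the result. \qed

\subsection{Proof of Theorem \ref{lower}}

Here $\mu$ is the Lebesgue measure on $[0,1]^2$. We use the classical
argument based on the cells which the sample does not visit.

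(1) Take disjoint intervals $I_1,\dots,I_D\subset[0,1]$ of length
$1/(2n)$. Let $\alpha_\omega=B\sum_j\omega_j\one_{I_j\times[0,1]}$,
and draw $\omega$ uniformly in $\{0,1\}^D$. With probability at least
$1/2$, no $X_i$ falls in $I_j$. On that event, $\omega_j$ is still
uniform given the data, so the posterior mean of
$\int_{I_j\times[0,1]}(\bar\alpha-\alpha_\omega)^2$ is at least
$B^2/(8n)$. Summing over $j$ shows that the Bayes risk is at least
$B^2D/(16n)$.

(2) Take the intensities $0$ and $B\one_{I\times[0,1]}$, where $I$
has length $x/(2n)$. Their squared distance is $B^2x/(2n)$, so any
function is at squared distance at least $B^2x/(8n)$ from one of
them. The two laws of the data coincide on the event that no $X_i$
falls in $I$. This event has probability
$(1-x/(2n))^n\ge e^{-x}$. \qed

\section{Deviation and maximal inequalities for the empirical process}
\label{sec:deviation}

The chaining argument of \cite{CGG} relies on a comparison between
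the $L^\infty$ and $L^2$ norms, which is not available here. Instead,
we cut a truncated model into the pieces on which the truncation is
affine, and we count these pieces. The four lemmas of
Section~\ref{tools} are proved in Section~\ref{auxiliary}.

\subsection{Tools}\label{tools}

Let $\varphi(y)=e^y-1-y$. We shall use that $\varphi(y)\le y^2$ on
$[0,1]$, and that $\varphi(\theta y)\le\theta^2\varphi(y)$ for
$y\ge0$ and $\theta\in[0,1]$. A point measure is a finite sum of
Dirac masses, which we call its atoms; repetitions are allowed. We
say that a random point measure $\Pi$ on $\U$ is \emph{admissible}
if, for every measurable $v:\U\to[0,1]$,
\begin{equation}\label{adm}
\E\,\Pi[v]\le\mu[v]\quad\text{and}\quad
\E\,\varphi\big(\Pi[v]/8\big)\le\mu[v^2].
\end{equation}

\begin{lem}\label{points}
Let $B\ge B_\alpha$. On an enlarged probability space there are
i.i.d.\ pairs $(\tilde L_i,\tilde N_i)$ of admissible point measures
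with the following properties. Each $\tilde L_i$ has at most one
atom. Given the data, the means of $\tilde L_i$ and $\tilde N_i$ are
$L_i$ and $N_i/B$.
\end{lem}

The next lemma takes the place of a covering of a linear space. We
write $\KL$ for the Kullback--Leibler divergence, and recall the
Donsker--Varadhan inequality
\begin{equation}\label{DV}
\E_{\pi'}F\le\KL(\pi',\pi)+\log\E_\pi e^F .
\end{equation}

\begin{lem}\label{coupling}
Let $Q$ be a finite measure on a measurable space, and let $S$ be a
linear space of measurable functions of dimension at most $D$. Let
$H\subset S$ be finite and $0<\sigma\le1$. On some auxiliary space
there are jointly measurable random functions $\xi$ and $\ell\ge0$,
and probabilities $\pi$ and $(\pi_h)_{h\in H}$, such that for every
$h\in H$:
\begin{itemize}
\item[(i)] under $\pi_h$, for each $u$, the law of $\xi(u)$ given
$\ell(u)$ is $\mathcal N(h(u),\sigma^2\ell(u))$;
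\item[(ii)] $\KL(\pi_h,\pi)\le\sigma^{-2}Q[h^2\wedge1]+1$;
\item[(iii)] $\E_{\pi_h}Q[\ell\wedge1]\le2D+Q[h^2\wedge1]$.
\end{itemize}
\end{lem}

By (i) and Jensen's inequality, we also have, pointwise,
\begin{equation}\label{xi}
\E_{\pi_h}(\xi^2\wedge1)\le h^2\wedge1+\E_{\pi_h}(\ell\wedge1).
\end{equation}
The use of Gaussian perturbations together with \eqref{DV} comes from
PAC-Bayesian analysis, see \cite{AC}. The function $\ell$ is a
leverage score computed from a random sample, and (iii) is a version
of the leave-one-out bounds of \cite{FW,CLM}.

In the last two lemmas, $\eps_1,\dots,\eps_n$ are independent uniform
signs and $\rho(y)=\log\cosh(2y)$. The first one bounds an offset
Rademacher process in the sense of \cite{LRS}. We need an offset of
linear growth, because the number of events of an individual is
unbounded. The second one is a form of the contraction principle of
\cite{LT}.

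\begin{lem}\label{offset}
For every linear subspace $V$ of $\R^n$,
\[
\E\exp\sup_{y\in V}\sum_i\big(\eps_iy_i-\rho(y_i)\big)\le2^{\dim V}.
\]
\end{lem}

\begin{lem}\label{contraction}
Let $b,y_1,\dots,y_n$ be real functions on a finite set. Let
$\zeta_i$ be $1$-Lipschitz on an interval containing $0$ and the
values of $y_i$, with $\zeta_i(0)=0$. Then
\[
\E\exp\max\Big(b+\sum_i\eps_i\zeta_i(y_i)\Big)\le
\E\exp\max\Big(b+\sum_i\eps_iy_i\Big).
\]
\end{lem}

\subsection{A local version of Sauer's lemma}

\begin{prop}\label{sauer}
Let $S\subset\R^k$ be a linear space of dimension at most $D$, where
$D\ge1$, and let $c\in\R^k$. For $h\in S$, put
\[
A(h)=\{j:h_j>c_j\},\qquad
r(h)=\#\{j:c_j<1\}+\sum_{j=1}^k(h_j^2\wedge1).
\]
Let $H\subset S$ be such that the sets $A(h)$, $h\in H$, are
distinct. Then, for $0<\delta\le1$,
\[
\sum_{h\in H}e^{-\delta r(h)}\le(3200/\delta)^{2D}.
\]
\end{prop}

In particular, for $r\ge D$, the vectors with $r(h)\le r$ produce at
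most $e^D(3200\,r/D)^{2D}$ sets $A(h)$. The number $k$ of points,
which appears in Sauer's bound $(ek/D)^D$, plays no role. Counting by
random sampling is in the spirit of Clarkson and Shor \cite{CS}.

\begin{proof}
The sets $A(h)$, $h\in S$, form a class of VC dimension at most $D$,
by the classical argument of \cite{Dud}. Indeed, any $D+1$
coordinates support a vector $z\ne0$ orthogonal to $S$, and
$\sum_jz_j(h_j-c_j)$ does not depend on $h\in S$. This sum is
nonnegative if the trace of $A(h)$ on these coordinates is
$\{z_j>0\}$, and nonpositive if the trace is $\{z_j<0\}$. One of the
two inequalities is strict, so the two traces cannot both occur. By
Sauer's lemma \cite{Sau}, for all $J\subset\{1,\dots,k\}$ and
$0<\lambda\le1$,
\begin{equation}\label{sb}
\#\{h\in H:A(h)\subset J\}\le\sum_{i\le D}\binom{|J|}i
\le\lambda^{-2D}(1+\lambda^2)^{|J|}\le\lambda^{-2D}e^{\lambda^2|J|}.
\end{equation}

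Take $\lambda=\delta/13$. Apply Lemma~\ref{coupling} on
$\{1,\dots,k\}$, with $\sigma^2=\lambda$ and with $Q$ equal to
$\lambda^2$ times the counting measure. Put $q_j=\ell_j\wedge1$. We
select an element of $H$ at random as follows. Draw $(\xi,\ell)$ under
$\pi$, and let $J=J_0\cup J_1\cup J_2$, where
\[
J_0=\{j:c_j<1\},\qquad J_1=\{j:|\xi_j|>1/2\},
\]
and where $J_2$ contains each $j$ independently with probability
$q_j$. Then select uniformly one of the $h\in H$ such that
$A(h)\subset J$, if there is any. Let $P(h)$ be the probability that
$h$ is selected, so that $\sum_hP(h)\le1$.

Fix $h\in H$, and write $r=r(h)$ and $I=A(h)\setminus(J_0\cup J_1)$.
Each $j\in I$ has $h_j>1$, so $|J_0|+|I|\le r$. Given $(\xi,\ell)$,
the event $A(h)\subset J$ has probability $\prod_{j\in I}q_j$. Given
this event as well, the mean of $|J|$ is at most
$r+|J_1|+\sum_jq_j$. By \eqref{sb} and Jensen's inequality,
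$P(h)\ge\E_\pi e^{-\Theta}$, where
\[
\Theta=\sum_{j\in I}\log\frac1{q_j}+2D\log\frac1\lambda
+\lambda^2\Big(r+|J_1|+\sum_jq_j\Big).
\]
Hence \eqref{DV} and (ii) give
$-\log P(h)\le\lambda r+1+\E_{\pi_h}\Theta$.

If $j\in I$, then $|\xi_j-h_j|>1/2$. By (i) and Chebyshev's
inequality, under $\pi_h$ and given $\ell_j$, this has probability at
most $4\lambda\ell_j$. Now $\ell_j\log(1/q_j)\le1/e$, and at most $r$
indices have $h_j>1$. Therefore
\[
\E_{\pi_h}\sum_{j\in I}\log\frac1{q_j}\le\frac{4\lambda r}e
\le2\lambda r .
\]
By (iii), $\E_{\pi_h}\sum_jq_j\le r+2D/\lambda^2$. By \eqref{xi},
$\E_{\pi_h}|J_1|\le4r+4\E_{\pi_h}\sum_jq_j$. So the last term of
$\Theta$ has mean at most $10\lambda^2r+10D$. Altogether,
\[
-\log P(h)\le13\lambda r+11D+2D\log(1/\lambda).
\]
This means that $e^{-\delta r(h)}\le P(h)\,(13e^{11/2}/\delta)^{2D}$.
We sum over $h$ and note that $13e^{11/2}<3200$.
\end{proof}

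\subsection{Deviation inequality for a truncated linear space}

Let $S$, $D$ and $g^*$ be as in Proposition~\ref{maximal}. For
$g\in S$, put
\[
f_g=T(g),\qquad h_g=2(g-g^*),\qquad
v_g=\max\big(\one_{\U_0},\,|h_g|\wedge1\big).
\]
We always have $|f_g-f^*|\le|g-g^*|\wedge3$. Outside $\U_0$, we also
have $|f_g-f^*|\ge|g-g^*|\wedge\frac12$. Thus
\begin{equation}\label{v}
|f_g-f^*|\le3v_g,\qquad v_g^2\le4(f_g-f^*)^2+\one_{\U_0}.
\end{equation}
We fix $c_0=10^4$ and $\eta=10^{-8}$.

\begin{prop}\label{rade}
Let $\Pi_1,\dots,\Pi_n$ be i.i.d.\ admissible point measures,
independent of the signs $\eps_i$. For every finite $\G\subset S$,
\[
\E\exp\max_{g\in\G}\Big\{\frac\eta2\sum_i\eps_i\Pi_i[f_g-f^*]
-2c_0\eta^2n\,\mu[v_g^2]\Big\}\le e^{C_2D},
\]
where $C_2\ge1$ is a numerical constant.
\end{prop}

\begin{proof}
Let $y_i(g)=\eta\,\Pi_i[f_g-f^*]$. For nonnegative functions $v$,
define
\[
F(v)=\sum_i\Big(\rho\big(3\eta\,\Pi_i[v]\big)+\eta^2\,\Pi_i[v^2]\Big).
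\]
This functional is convex and nondecreasing. Let $Q=\eta^2n\mu$. By
the Cauchy--Schwarz inequality, it is enough to prove that
\begin{align}
\E\exp\max_{g\in\G}\Big\{\sum_i\eps_iy_i(g)-F(v_g)\Big\}
&\le2^{D+1}(9600/\eta^2)^{2D},\label{step1}\\
\E\exp\max_{g\in\G}\big\{F(v_g)-(3c_0+1)Q[v_g^2]\big\}
&\le e^{2c_0D+1}.\label{step2}
\end{align}

\smallskip\noindent{\it Proof of \eqref{step1}.}
Condition on the $\Pi_i$, and list all their atoms as
$u_1,\dots,u_k$. The case $k=0$ is trivial. Partition $\G$ into
classes according to the pair of sets $\{j:g(u_j)>2\}$ and
$\{j:g(u_j)<-1\}$. On one class, each $f_g(u_j)$ is either constant
or equal to $g(u_j)$. The vectors $(y_i(g))_{i\le n}$ of one class
therefore lie in a linear space of dimension at most $D+1$. By
\eqref{v}, $\rho(y_i(g))\le\rho(3\eta\Pi_i[v_g])$. In each class, pick
one $g$ that minimizes $\sum_jv_g^2(u_j)$, and call $\G_0$ the set of
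these representatives. By Lemma~\ref{offset}, the conditional
expectation of the variable in \eqref{step1} is at most
\[
2^{D+1}\sum_{g\in\G_0}\exp\Big(-\eta^2\sum_jv_g^2(u_j)\Big).
\]
We apply Proposition~\ref{sauer} in $\R^{2k}$ to the vectors
$\big(h_g(u_j),-h_g(u_j)\big)_{j\le k}$, $g\in\G_0$, with the
thresholds $\big(2(2-g^*(u_j)),\,2(1+g^*(u_j))\big)_{j\le k}$. The set
$A(\cdot)$ then encodes exactly the class of $g$. The two thresholds
attached to $u_j$ are at least $1$ if $u_j\notin\U_0$, and only one of
them is smaller than $1$ otherwise. Hence
$r(\cdot)\le3\sum_jv_g^2(u_j)$. The choice $\delta=\eta^2/3$ proves
\eqref{step1}.

\smallskip\noindent{\it Proof of \eqref{step2}.}
First let $v:\U\to[0,1]$ be deterministic. For $y\ge0$ we have
$\cosh^2y\le1+\varphi(2y)/2$. So \eqref{adm} gives
\begin{align*}
\E\cosh^2(12\eta\Pi_1[v])&\le1+\tfrac12(192\eta)^2\mu[v^2],\\
\E\exp(8\eta^2\Pi_1[v^2])&\le1+\big(8\eta^2+(64\eta^2)^2\big)\mu[v^2].
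\end{align*}
The average of the right-hand sides is at most
$1+c_0\eta^2\mu[v^2]$. This average bounds the mean of
$\cosh(12\eta\Pi_1[v])\exp(4\eta^2\Pi_1[v^2])$. By independence,
\begin{equation}\label{fixed}
\E\exp\big(F(2v)-c_0Q[v^2]\big)\le1 .
\end{equation}

Apply Lemma~\ref{coupling} with $Q$, $\sigma=1$ and
$H=\{h_g:g\in\G\}$. The resulting objects do not depend on the
$\Pi_i$. Let $w=\max(\one_{\U_0},|\xi|\wedge1)$. Fix $g\in\G$ and
write $h=h_g$. Under $\pi_h$, the law of $\xi(u)$ is symmetric about
$h(u)$, so $|\xi(u)|\ge|h(u)|$ with probability at least $1/2$. Hence
$v_g\le2\E_{\pi_h}w$ at every point, and Jensen's inequality gives
\[
F(v_g)\le\E_{\pi_h}F(2w).
\]
By \eqref{xi} and (iii), $\E_{\pi_h}Q[w^2]\le3Q[v_g^2]+2D$. By (ii),
$\KL(\pi_h,\pi)\le Q[v_g^2]+1$. Thus \eqref{DV} yields
\[
F(v_g)-(3c_0+1)Q[v_g^2]\le2c_0D+1
+\log\E_\pi\exp\big(F(2w)-c_0Q[w^2]\big).
\]
The right-hand side does not depend on $g$. Now \eqref{step2} follows
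from Fubini's theorem and \eqref{fixed}.
\end{proof}

\subsection{Proof of Proposition \ref{maximal}}

By monotone convergence we may assume that $\G$ is finite. For a
random process $\mathsf X$ indexed by $\G^2$, let
\[
\Gamma(\mathsf X)=\E\exp\max_{g,g'}\Big\{\mathsf X(g,g')
-2c_0\eta^2n\big(\mu[v_g^2]+\mu[v_{g'}^2]\big)\Big\}.
\]
The functional $\Gamma$ is convex. So the set $\mathcal C$ of the
processes with $\Gamma(\mathsf X)\le e^{C_2D}$ is convex, and it
contains $0$.

Take $(\tilde L_i,\tilde N_i)$ from Lemma~\ref{points}. By
Proposition~\ref{rade}, $\mathcal C$ contains
\[
\pm\frac\eta2\sum_i\eps_i\tilde L_i[f_g-f^*]\quad\text{and}\quad
\pm\frac\eta2\sum_i\eps_i\tilde N_i[f_g-f^*],
\]
and the same processes with $g'$ in place of $g$. By convexity it
contains $\frac\eta4\sum_i\eps_i\tilde L_i[f_g-f_{g'}]$.

At each point of $\U$, $\chi(f_g)$ is a $\frac94$-Lipschitz function
of $f_g-f^*$, and $\frac14(f_g-f_{g'})^2$ is a $\frac32$-Lipschitz
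function of $f_g-f_{g'}$. Both functions vanish at zero. Since
$\tilde L_i$ has at most one atom, Lemma~\ref{contraction} applies
conditionally on the $\tilde L_i$. It shows that $\mathcal C$
contains
\[
\frac49\cdot\frac\eta2\sum_i\eps_i\tilde L_i[\chi(f_g)]
\quad\text{and}\quad
-\frac13\cdot\frac\eta2\sum_i\eps_i
\tilde L_i\big[\tfrac14(f_g-f_{g'})^2\big],
\]
as well as the first of these with $g'$ in place of $g$. Let
$\tilde W_i$ be $W_i(f_g,f_{g'})$ with $(\tilde L_i,\tilde N_i)$ in
place of $(L_i,N_i/B)$. As $\frac94+\frac94+3+1+1\le10$, convexity
gives $\frac\eta{20}\sum_i\eps_i\tilde W_i\in\mathcal C$.

Put $\lambda=\eta/40$, and let $(\tilde W_i')$ be an independent copy
of $(\tilde W_i)$. The mean of $\tilde W_i'-\tilde W_i$ given the data
is $\E W_i-W_i$. We use in turn Jensen's inequality, symmetry and
convexity:
\begin{align*}
\Gamma\Big(\lambda\sum_i(\E W_i-W_i)\Big)
&\le\Gamma\Big(\lambda\sum_i(\tilde W_i'-\tilde W_i)\Big)
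=\Gamma\Big(\lambda\sum_i\eps_i(\tilde W_i'-\tilde W_i)\Big)\\
&\le\Gamma\Big(2\lambda\sum_i\eps_i\tilde W_i\Big)\le e^{C_2D}.
\end{align*}
Our choice of $\eta$ ensures that $2c_0\eta^2\le\lambda/32$. By
\eqref{v},
\[
\tfrac1{32}\big(\mu[v_g^2]+\mu[v_{g'}^2]\big)\le
\tfrac18\|f_g-f^*\|_\mu^2+\tfrac18\|f_{g'}-f^*\|_\mu^2
+\tfrac1{16}\mu(\U_0).
\]
Hence
$\E\exp\big(\lambda n\{\max_{g,g'}Z(f_g,f_{g'})-\mu(\U_0)/16\}\big)
\le e^{C_2D}$. By Jensen's inequality for the power $1/C_2$, the
proposition holds with $C_1=C_2/\lambda$. \qed

\section{Proofs of the auxiliary results}\label{auxiliary}

\subsection{Proof of Lemma \ref{points}}

We randomize independently for each individual, and drop the index
$i$. Given the data, draw a time $s$ with the sub-probability density
$Y$ on $[0,\tau]$, and put $\tilde L=\delta_{U(s)}$. With the
remaining probability, put $\tilde L=0$. Next, keep each jump time $s$
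of $N$ independently with probability $1/B$, and let $\tilde N$ be the
sum of the $\delta_{U(s)}$ over the times kept. The conditional means
are $L$ and $N/B$, which gives the first half of \eqref{adm}. As
$\tilde L$ has at most one atom,
$\varphi(\tilde L[v]/8)\le\tilde L[v^2]$. So $\tilde L$ is admissible.

For $\tilde N$, let $z=(e^{v/8}-1)/B$, so that $0\le z\le v/(4B)$.
Given the data, the mean of $e^{\tilde N[v]/8}$ is the product of the
numbers $1+z(U(s))$ over the jump times. It is at most $e^{N[z]}$.
Therefore
\[
\E\varphi(\tilde N[v]/8)\le\E\varphi(N[z])
+\tfrac1B\,\mu[\alpha\,\varphi(v/8)]
\le\E\varphi(N[z])+\tfrac1{64}\mu[v^2].
\]
Write $N[z]=M[z]+L[\alpha z]$, where $M[z]$ is a centered martingale
integral. By convexity,
\[
\E\varphi(N[z])\le\tfrac12\big(\E e^{2M[z]}-1\big)
+\tfrac12\E\varphi(2L[\alpha z]).
\]
By $(\mathcal H1)$ we have $2L[\alpha z]\le L[v]/2\le1/2$ and
$L[v]^2\le L[v^2]$. So the last term is at most $\mu[v^2]/8$.

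The variable $\exp(4M[z]-L[\alpha\varphi(4z)])$ is the terminal value
of the stochastic exponential of
$\int(e^{4z(U)}-1)\,d(N-\Lambda)$, which is a positive local
martingale (see \cite{ABGK}). Its mean is thus at most one. Moreover,
$\alpha\varphi(4z)\le B(v/B)^2\le v^2$. The Cauchy--Schwarz
inequality gives
\[
\E e^{2M[z]}\le\big(\E e^{L[v^2]}\big)^{1/2}
\le(1+2\mu[v^2])^{1/2}\le1+\mu[v^2].
\]
Since $\frac1{64}+\frac18+\frac12\le1$, the measure $\tilde N$ is
admissible. \qed

\subsection{Proof of Lemma \ref{coupling}}

Let $\psi=(\psi_1,\dots,\psi_D)^\top$ span $S$, and write
$h=\theta_h^\top\psi$ for $h\in H$. Since $H$ is finite, there is
$\nu>0$ such that $\nu|\theta_h|^2\le2\sigma^2$ for all $h\in H$. For
a point measure $\omega$, put
\[
G_\omega=\nu I_D+\omega[\psi\psi^\top],\qquad
\ell(u)=\psi(u)^\top G_\omega^{-1}\psi(u).
\]
The auxiliary space consists of the pairs $(\omega,\vartheta)$ with
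$\vartheta\in\R^D$, and $\xi=\vartheta^\top\psi$.

Under $\pi$, $\omega$ is a Poisson process with intensity $Q$, and
$\vartheta$ has law $\mathcal N(0,\sigma^2G_\omega^{-1})$ given
$\omega$. Let $O_h=\{|h|>1\}$. Under $\pi_h$, $\omega$ is a Poisson
process with intensity $Q$ restricted to $O_h^c$, and $\vartheta$ has
law $\mathcal N(\theta_h,\sigma^2G_\omega^{-1})$ given $\omega$.
Property (i) is clear.

The law of $\omega$ under $\pi_h$ is its law under $\pi$ conditioned
on the event $\omega(O_h)=0$, which has probability $e^{-Q(O_h)}$. By
the chain rule,
\[
\KL(\pi_h,\pi)=Q(O_h)
+\frac{\E_{\pi_h}(\theta_h^\top G_\omega\theta_h)}{2\sigma^2}
=Q(O_h)+\frac{\nu|\theta_h|^2+Q[h^2\one_{O_h^c}]}{2\sigma^2}.
\]
This gives (ii), because $\sigma\le1$.

Finally, $\omega[\ell]=\mathrm{tr}(I_D-\nu G_\omega^{-1})\le D$.
Mecke's formula \cite[Theorem 4.1]{LP} states that
$\E\int F(u,\omega)\,\omega(du)=\int\E F(u,\omega+\delta_u)\,Q'(du)$
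for a Poisson process $\omega$ with intensity $Q'$ and a measurable
$F\ge0$. Together with the Sherman--Morrison identity, it gives
\[
D\ge\E_{\pi_h}\omega[\ell]
=\E_{\pi_h}\int_{O_h^c}\psi^\top(G_\omega+\psi\psi^\top)^{-1}\psi\,dQ
=\E_{\pi_h}\int_{O_h^c}\frac\ell{1+\ell}\,dQ .
\]
Since $\ell\wedge1\le2\ell/(1+\ell)$ and $Q(O_h)\le Q[h^2\wedge1]$,
we obtain (iii). \qed

\subsection{Proof of Lemma \ref{offset}}

Let $d=\dim V$, which we may assume positive. Write
$\bar\rho(y)=\sum_i\rho(y_i)$ and $I=\int_Ve^{-\bar\rho}$, so that
$0<I<\infty$. Fix $y\in V$ and substitute $z=(y+w)/2$. Since
$\bar\rho$ is convex and even,
\begin{align*}
\int_Ve^{2\langle\eps,z\rangle-2\bar\rho(z)}dz
&\ge2^{-d}e^{\langle\eps,y\rangle-\bar\rho(y)}
\int_Ve^{\langle\eps,w\rangle-\bar\rho(w)}dw\\
&\ge2^{-d}e^{\langle\eps,y\rangle-\bar\rho(y)}I .
\end{align*}
The left-hand side does not depend on $y$. Its mean equals $I$,
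because $\E e^{2\langle\eps,z\rangle}=e^{\bar\rho(z)}$. \qed

\subsection{Proof of Lemma \ref{contraction}}

By conditioning on the other signs, we can treat one index at a time.
So let $n=1$, and extend $\zeta=\zeta_1$ to a $1$-Lipschitz function
on $\R$. Put $A_\pm=\max e^{b\pm y}$ and $c=\frac12\log(A_+/A_-)$.
Then
\[
e^b\le\min(A_+e^{-y},A_-e^{y})=\sqrt{A_+A_-}\;e^{-|y-c|},
\]
so that $e^{b\pm\zeta(y)}\le\sqrt{A_+A_-}\,e^{\pm\zeta(c)}$. Since
$|\zeta(c)|\le|c|$, the left-hand side in the lemma is at most
$\sqrt{A_+A_-}\cosh c=(A_++A_-)/2$. This is the right-hand side. \qed

\end{document}
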